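\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lm}[defn]{Lemma}
\newtheorem{pr}[defn]{Proposition}
\newtheorem{conj}[defn]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\DeclareMathOperator{\Symb}{Symb}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\pb}{\overline{\mathfrak{p}}}
\newcommand{\q}{\mathfrak{q}}
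\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\gf}{\mathfrak{f}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{A direct proof of Ferrara's $p$-adic Stark formula\\ for imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ferrara proved his rank one $p$-adic Stark conjecture for an imaginary quadratic field in which $p$ splits by comparing two $p$-adic $L$-functions of two variables and applying Katz's $p$-adic Kronecker limit formula. We give a short proof that uses neither function and does not assume Katz's formula. We obtain the weight one modular symbol as a limit of classical symbols and compute it directly in terms of elliptic units. The argument also shows that the $p$-adic $L$-values in the conjecture are nonzero.
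\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be an imaginary quadratic field, $\chi$ a ray class character of $F$ of conductor $\gf$, and $p$ an odd prime that splits in $F$ and is prime to $\gf$. We regard $\Qb$ as a subfield of both $\C$ and $\C_p$, and write $p\OO_F=\p\pb$, where $\p$ is the prime singled out by the inclusion in $\C_p$.

For nontrivial $\chi$ the Hecke $L$-function $L(\chi,s)$ has a simple zero at $s=0$. Kronecker's second limit formula expresses its derivative there through logarithms of elliptic units, and this is how Stark (\cite{St}) proved his rank one conjecture over $F$. Katz (\cite{Ka}) found a $p$-adic analogue of the limit formula for his two-variable $p$-adic $L$-function of $F$.

Ferrara (\cite{Fe}) introduced another $p$-adic $L$-function, whose definition also makes sense for inert primes and for real quadratic fields. It comes from the weight one form
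$$f=\sum_{(\ga,\gf)=1}\chi(\ga)q^{\Nm\ga}$$
attached to $\rho=\Ind_{G_F}^{G_\Q}\chi$, which has level $N=|d_F|\Nm\gf$ and character $\varepsilon=\det\rho$. The roots of its Hecke polynomial at $p$ are
$$\alpha=\chi(\p),\qquad \beta=\chi(\pb).$$
As in \cite{Fe} we assume $\alpha\ne\beta$, so $\rho$ is irreducible. Let $f_\alpha$ be the $p$-stabilization of $f$ with $U_p$-eigenvalue $\alpha$. Replacing $\chi$ by $\chi^c:\ga\mapsto\chi(\overline\ga)$ preserves $f$ and $\rho$ and exchanges the roots, so our labelling covers both stabilizations.

Up to scalars, one overconvergent modular symbol of sign $-1$ belongs to $f_\alpha$. Ferrara's function $L_p(\chi,\alpha,\eta\omega,\psi\omega,s)$ is the quotient of its Mellin transforms twisted by two characters $\eta,\psi$ of $\Z_p^\times$, of orders $p^m,p^n$ with $m,n\ge1$. He conjectured that the value at $s=0$ is an explicit multiple of a quotient of $p$-adic logarithms of units, and his main theorem establishes this in the present setting. We prove it in the form
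\begin{equation}\label{intro}
L_p(\chi,\alpha,\eta\omega,\psi\omega,0)=
\frac{\tau(\eta^{-1})\,(\alpha p)^{-m-1}\log_p u_{\chi\eta}}
     {\tau(\psi^{-1})\,(\alpha p)^{-n-1}\log_p u_{\chi\psi}},
\end{equation}
where $\tau$ is the Gauss sum and $u_\xi$ is the Stark unit whose complex logarithm is $L'(\xi,0)$.

The proof in \cite{Fe}, which is the only one we know of, constructs the CM Hida family through $f_\alpha$ and takes its two-variable $p$-adic $L$-function. It compares the interpolation formula and the periods of that function with those of Katz's, and then quotes the $p$-adic limit formula. Maksoud (\cite{M2}) has since placed the result within a conjecture for general Artin representations.

Our proof uses only the last critical value of the theta series of weight $k+1$, for $k=r!$. That value is an absolutely convergent lattice sum, and hence a combination of $k$th logarithmic derivatives of elliptic functions. As $k$ tends to $0$ $p$-adically, these derivatives tend to logarithms (Proposition \ref{eis}). At the same time $k$ tends to infinity, so the classical modular symbols are defined on polynomials of larger and larger degree, and a limit point of them is already the weight one symbol (Proposition \ref{limit}). Thus we need no Hida family, no control theorem, no two-variable $p$-adic $L$-function and no comparison of periods.

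The results we quote are classical facts about complex multiplication and modular forms, with two exceptions. The uniqueness of the weight one symbol (\cite{BD}, \cite{Be}) is needed, here as in \cite{Fe}, to define the left side of (\ref{intro}). Brumer's theorem is used only to show that neither side of (\ref{intro}) has a vanishing numerator or denominator, a point not treated in \cite{Fe}. We do not need the hypothesis made there that $p$ is prime to the order of the image of $\rho$.

Several of the ingredients are old. Expanding logarithmic derivatives of elliptic functions on the formal group is the method of Coates and Wiles (\cite{CW}). Proposition \ref{eis} isolates, and proves, the one-variable calculation that underlies the $p$-adic limit formulas of \cite{Li} and \cite[II.5]{dS}. Maksoud (\cite{M1}) also approaches weight one along a sequence of classical weights, inside a Hida family. Lemma \ref{nonzero} adapts the standard fact that boundary symbols are Eisenstein (compare \cite{AS}).

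Sections \ref{units} and \ref{symbols} recall the background and the conjecture, and Section \ref{proof} contains the proof. Formula (\ref{intro}) gives the conjecture exactly as Ferrara states it. The explicit version in \cite[Theorem 5.13]{Fe} uses differently normalized units and omits an elementary algebraic factor. We prove that version too, with the factor restored (Corollary \ref{final} and Remark \ref{factor}).

\section{Stark units for imaginary quadratic fields}\label{units}

This section collects what we need from the theory of complex multiplication. For a lattice $L\subset\C$ put
$$\theta(z,L)=\Delta(L)\,e^{-6z\kappa_L(z)}\,\sigma(z,L)^{12},$$
where $\Delta$ is the discriminant, $\sigma$ is the Weierstrass sigma function, and $\kappa_L$ is the $\mathbb R$-linear extension of the quasi-period map. Then $\theta(cz,cL)=\theta(z,L)$ for $c\in\C^\times$. If $L$ is a fractional ideal of $F$ and $b\in F\smallsetminus L$, then $\theta(b,L)\in\Qb^\times$, and up to a root of unity this number depends only on $b\bmod L$.

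For an integral ideal $\gm\ne\OO_F$, let $\Cl(\gm)$ be the ray class group, represented by integral ideals. Let $w_\gm$ be the number of roots of unity in $F$ that are $1$ modulo $\gm$. Note that $w_\gm=1$ if $\pb\mid\gm$.

\begin{thm}[\cite{Ro}, \cite{St}, {\cite[II.2, II.5.1]{dS}}]\label{kron}
Let $j$ be the least positive integer in $\gm$. Then $\theta(1,\gm)^j$ lies in the ray class field modulo $\gm$, the Artin symbol of $\ga$ sends it to $\theta(1,\gm\ga^{-1})^j$, and the quotient of these two numbers is a unit. For each nontrivial character $\xi$ of $\Cl(\gm)$, viewed as a primitive character,
$$-\frac1{12w_\gm}\sum_{\ga\in\Cl(\gm)}\xi(\ga)\log|\theta(1,\gm\ga^{-1})|^2
=\prod_{\q\mid\gm}(1-\xi(\q))\cdot L'(\xi,0).$$
\end{thm}

We extend $\log|\cdot|^2$ and Iwasawa's logarithm $\log_p$ linearly to $\Qb\otimes\Qb^\times$. Let $\xi\neq1$ cut out the extension $K/F$. By Dirichlet's unit theorem, the $\xi^{-1}$-eigenspace of $\Gal(K/F)$ in $\Q(\xi)\otimes\OO_K^\times$ is a line. Since $L'(\xi,0)\neq0$, Theorem \ref{kron}, for a modulus whose Euler factors do not vanish, shows that $\log|\cdot|^2$ is injective on this line and takes the value $L'(\xi,0)$.

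\begin{defn}
The \textbf{Stark unit} $u_\xi$ is the element of this line with $\log|u_\xi|^2=L'(\xi,0)$.
\end{defn}

The element $\sum_\ga\xi(\ga)\otimes\theta(1,\gm\ga^{-1})$ lies on the same line, and Theorem \ref{kron} tells us which multiple of $u_\xi$ it is. Applying $\log_p$ gives
\begin{equation}\label{ell}
-\frac1{12w_\gm}\sum_{\ga\in\Cl(\gm)}\xi(\ga)\log_p\theta(1,\gm\ga^{-1})
=\prod_{\q\mid\gm}(1-\xi(\q))\cdot\log_pu_\xi .
\end{equation}
Brumer's theorem (\cite{Br}) says that $\log_p$ is injective on $\Qb\otimes\OO_K^\times$. Hence $\log_pu_\xi\ne0$.

We also recall how CM elliptic curves reduce at a split prime (see \cite[II.1, II.4]{dS}).

\begin{thm}\label{CM}
There is $\Omega\in\C^\times$ such that, for every fractional ideal $L$ prime to $p$, the pair $(\C/L,\Omega\,dz)$ comes from an elliptic curve $E/\Qb$ with good reduction over $\OO_{\C_p}$ and a differential defined over $\Qb$ that generates the integral invariant differentials. A torsion point of $E$ reduces to zero if and only if a power of $\p$ kills it. The formal group of $E$ over $\OO_{\C_p}$ is isomorphic to $\widehat{\mathbb G}_m$.
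\end{thm}

A single $\Omega$ serves for all $L$ because the curves are linked by isogenies of degree prime to $p$.

\section{Modular symbols and the $p$-adic Stark conjecture}\label{symbols}

\subsection{Conventions for modular symbols}

Our conventions are those of \cite{PS} and \cite{Fe}. Let $\Gamma_0=\Gamma_1(N)\cap\Gamma_0(p)$, and let $\triangle_0$ be the group of degree zero divisors on $\mathbb P^1(\Q)$. It is finitely generated as a module over any subgroup of finite index in $\mathrm{SL}_2(\Z)$. Let $\Sigma$ be the monoid of nonsingular integer matrices $\gamma=\smat abcd$ with $p\nmid a$ and $p\mid c$. For $w\in\Z$, it acts on functions $h$, and on additive maps $\varphi$ from $\triangle_0$ to linear functionals, by
$$(\gamma\cdot_wh)(z)=(a+cz)^wh\Bigl(\frac{b+dz}{a+cz}\Bigr),\qquad
(\varphi|\gamma)(D)(h)=\varphi(\gamma D)(\gamma\cdot_wh).$$
A \textbf{modular symbol} is a $\varphi$ fixed by $\Gamma_0$. It is \textbf{classical} if $w\ge0$ and $h$ ranges over polynomials of degree at most $w$. It is \textbf{overconvergent} if $h$ ranges over locally analytic functions $\Z_p\to\C_p$ and the functionals are continuous. The overconvergent symbols form the space $\Symb_{\Gamma_0}(\D_w)$.

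The Hecke operators $T_\ell$ ($\ell\nmid Np$), $U_p$ and the diamond operators are given by finite sums of matrices in $\Sigma$ that do not depend on $w$. A superscript $-$ denotes the $(-1)$-eigenspace of $\smat100{-1}$, or the projection onto it. We write $\varphi[x]=\varphi(\{x\}-\{\infty\})$, so that
\begin{equation}\label{Up}
(\varphi|U_p^n)[x](h)=\sum_{a=0}^{p^n-1}\varphi\Bigl[\frac{x+a}{p^n}\Bigr]\bigl(h(a+p^nz)\bigr).
\end{equation}

A cusp form $g=\sum a_jq^j$ of weight $k+1\ge2$ on $\Gamma_0$ gives a classical symbol with $w=k-1$,
$$\Psi_g[x](h)=\int_{i\infty}^xg(v)h(-v)\,dv,$$
and $g\mapsto\Psi_g$ is Hecke equivariant. If $g$ is a $p$-stabilized newform, then $\Psi_g^-\neq0$, and a nonzero multiple of $\Psi_g^-$ takes values in the coefficient field of $g$ on rational polynomials (\cite{Sh}; see also \cite{PS}).

Let $k\geq4$ be even and $x\in\Q$. Termwise integration gives $\Psi_g[x]((z+x)^{k-1})=\frac{(k-1)!}{(2\pi i)^k}\sum a_je^{2\pi ijx}j^{-k}$, and the series converges absolutely. As $k-1$ is odd, it follows that
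\begin{equation}\label{mellin}
\Psi_g^-[x]\bigl((z+x)^{k-1}\bigr)=\frac{(k-1)!}{(2\pi i)^k}\sum_{j\ge1}\frac{a_j\cos(2\pi jx)}{j^k}.
\end{equation}

\subsection{The $p$-adic $L$-function and the conjecture}

Because $\alpha\ne\beta$, the eigencurve is smooth at $f_\alpha$ (\cite[Theorem 1.1]{BD}). Consequently the subspace $\Symb^-_{\Gamma_0}(\D_{-1})[f_\alpha]$ on which the Hecke operators act as on $f_\alpha$ is a line (\cite[Section 4]{Be}). Let $\omega$ be the Teichm\"uller character and $\langle z\rangle=z/\omega(z)$.

\begin{defn}\label{Lp}
Let $\varphi$ span this line. For even characters $\eta,\psi$ of $\Z_p^\times$ of finite order, set
$$\Lambda(\eta,s)=\int_{\Z_p^\times}(\eta\omega)^{-1}(z)\langle z\rangle^{s-1}\,d\varphi[0](z),\qquad
L_p(\chi,\alpha,\eta\omega,\psi\omega,s)=\frac{\Lambda(\eta,s)}{\Lambda(\psi,s)}.$$
\end{defn}

Ferrara obtains a generator $\varphi$ by specializing a family. The quotient is the same for every generator, as he points out in \cite[Remark 4.5]{Fe}.

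We view $\eta$ as a primitive Dirichlet character of conductor $p^c$, and as a character of $F$ through the norm. Thus $\eta^{\pm1}(p)=0$ unless $c=0$. Its Gauss sum is $\tau(\eta)=\sum_{a\bmod p^c}\eta(a)e^{2\pi ia/p^c}$.

Let $M$ be the field cut out by $\rho$, let $\Q_m$ be the $m$th layer of the cyclotomic $\Z_p$-extension of $\Q$, and put $M_m=M\Q_m$. Since $p$ is unramified in $M$, we have $\Gal(M_m/\Q)=\Gal(M/\Q)\times\Gal(\Q_m/\Q)$. Let $\delta_p$ be the geometric Frobenius in the first factor determined by $M\subset\C_p$. Following an idea of Greenberg and Vatsal (\cite{GV}), for $\eta$ of order $p^m$ let $\mathcal U_\eta$ be the subspace where $\delta_p=\alpha$ in the $\Ind(\chi\eta)^{-1}$-isotypic part of $\Q(\chi,\mu_{p^{m+1}})\otimes\OO_{M_m}^\times$.

\begin{conj}[{\cite[Conjecture 4.6]{Fe}}]\label{conj}
If $\eta,\psi$ have orders $p^m,p^n$ with $m,n\ge1$, there are $u^*_\eta\in\mathcal U_\eta$ and $u^*_\psi\in\mathcal U_\psi$ with
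$$L_p(\chi,\alpha,\eta\omega,\psi\omega,0)=\frac{\mathcal E(\eta)\log_pu^*_\eta}{\mathcal E(\psi)\log_pu^*_\psi}.$$
Here, for a character $\eta$ of conductor $p^c$ (so $c=m+1$ above),
$$\mathcal E(\eta)=(1-\beta\eta(p))\Bigl(1-\frac{\eta^{-1}(p)}{\alpha p}\Bigr)\frac{\tau(\eta^{-1})}{p^c}.$$
\end{conj}

\section{Proof of the conjecture}\label{proof}

Let $h_F$ be the class number of $F$ and $w_F=|\OO_F^\times|$. In this section $k$ runs through the factorials $r!\ge4$ divisible by $h_Fw_F$, and all limits are $p$-adic limits as $r\to\infty$. We use repeatedly that $u^k\to1$ for every $u\in\OO_{\C_p}^\times$, uniformly for $u\in\Z_p^\times$.

\subsection{A limit of lattice sums}

For a fractional ideal $L$ prime to $p$ and $b\in F\smallsetminus L$, put
$$E_k(b,L)=\frac{(k-1)!}{\Omega^k}\sum_{l\in L}\frac1{(b+l)^k}.$$

\begin{pr}\label{eis}
Suppose that no power of $\p$ kills $b$ in $F/L$, and let $b'\in b+\p^{-1}L$. Then $E_k(b,L)$ and $E_k(b',L)$ are algebraic, and
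$$E_k(b',L)-E_k(b,L)\longrightarrow-\tfrac1{12}\bigl(\log_p\theta(b',L)-\log_p\theta(b,L)\bigr).$$
\end{pr}

\begin{proof}
Let $E$ be the curve of Theorem \ref{CM}, with invariant derivation $\partial_E=\Omega^{-1}d/dz$. Choose an integer $t>1$ with $tb\equiv b$ and $tb'\equiv b'$ modulo $L$, and set
$$\Theta(z)=\frac{\theta(z,L)^{t^2}}{\theta(tz,L)}=\Delta(L)^{t^2-1}\Bigl(\frac{\sigma(z,L)^{t^2}}{\sigma(tz,L)}\Bigr)^{12}.$$
This is an elliptic function whose divisor is supported on $E[t]$. It is defined over $\Qb$, since $\Theta(b)\in\Qb^\times$. From $(\log\sigma)''=-\wp$ and the choice of $t$ we get, for $z=b$ and $z=b'$,
\begin{equation}\label{smooth}
(\partial_E^k\log\Theta)(z)=12(t^k-t^2)E_k(z,L),\qquad \log_p\Theta(z)=(t^2-1)\log_p\theta(z,L).
\end{equation}
This proves algebraicity. We may take $t\equiv1\bmod p$, so that $t^k\to1$.

The point $b=tb$ of $E$ does not reduce to zero, so its residue disc does not meet $E[t]$. Translation by $b$ and an isomorphism $\widehat E\cong\widehat{\mathbb G}_m$ give a coordinate $T$ on this disc. In it, $b$ is the point $T=0$ and $b'$ is the point $T=\zeta-1$ for some $\zeta\in\mu_p$. Moreover $\partial_E=u\partial$, where $\partial=(1+T)\,d/dT$ and $u\in\OO_{\C_p}^\times$. Since $\Theta$ has no zero or pole on the disc, $\Theta=\Theta(b)H(T)$ with $H\in1+T\OO_{\C_p}[[T]]$. In view of (\ref{smooth}) and $u^k\to1$, it remains to prove that
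\begin{equation}\label{series}
(\partial^k\log H)(\zeta-1)-(\partial^k\log H)(0)\longrightarrow\log_pH(\zeta-1).
\end{equation}

The series $\partial\log H$ has integral coefficients. By Mahler's theorem it equals $\int_{\Z_p}(1+T)^y\,d\nu(y)$ for a bounded measure $\nu$. Then
$$\log H(T)=\int_{\Z_p}\frac{(1+T)^y-1}{y}\,d\nu(y),$$
because both sides vanish at $T=0$ and have the same image under $\partial$. The integrand means $\sum_{j\ge1}\binom{y-1}{j-1}T^j/j$, which converges uniformly in $y$ for each $|T|<1$. Since $\zeta^y-1$ vanishes on $p\Z_p$, assertion (\ref{series}) now reads
$$\int_{\Z_p^\times}y^{k-1}(\zeta^y-1)\,d\nu(y)\longrightarrow\int_{\Z_p^\times}y^{-1}(\zeta^y-1)\,d\nu(y).$$
This holds because $y^k\to1$ uniformly.
\end{proof}

\subsection{The weight one symbol as a limit}

For an ideal $\ga$ write $\ga^{h_F}=a\OO_F$ and put $\lambda_k(\ga)=a^{k/h_F}$. This is a well-defined unramified Hecke character with values in $F$. It satisfies $\lambda_k(b\OO_F)=b^k$ and $\lambda_k(\ga)\lambda_k(\overline\ga)=\Nm\ga^k$, and $\lambda_k(\ga)\to1$ when $\ga$ is prime to $\p$.

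By Hecke's theorem (\cite[Theorem 4.8.2]{Mi}), $\sum_{(\ga,\gf)=1}\chi(\ga)\lambda_k(\overline\ga)q^{\Nm\ga}$ is a newform of weight $k+1$, level $N$ and character $\varepsilon$. Put $\chi_0(\ga)=\chi(\ga)$ if $\ga$ is integral and prime to $\pb\gf$, and $\chi_0(\ga)=0$ otherwise. Then
$$g_k=\sum_\ga\chi_0(\ga)\lambda_k(\overline\ga)q^{\Nm\ga}$$
is the $p$-stabilization whose $U_p$-eigenvalue is the $p$-adic unit $\alpha\lambda_k(\pb)$. Each Hecke eigenvalue of $g_k$ tends to that of $f_\alpha$.

Let $\OO$ be the ring of integers of $\Q_p(\chi)$, a field that contains $F(\chi)$. Take a nonzero $F(\chi)$-valued multiple $\varphi_k$ of $\Psi^-_{g_k}$. As $\triangle_0$ is finitely generated over $\Gamma_0$, the numbers $\varphi_k[x](z^j)$, for $x\in\Q$ and $0\le j<k$, span a finitely generated group. We scale $\varphi_k$ so that they all lie in $\OO$ and one of them is a unit.

\begin{pr}\label{limit}
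After passing to a subsequence of the $k$, there is $\varphi\in\Symb^-_{\Gamma_0}(\D_{-1})[f_\alpha]$, whose values are $\OO$-valued measures, such that
\begin{equation}\label{conv}
\varphi_k(D)(h_k)\longrightarrow\varphi(D)(h)
\end{equation}
whenever $D\in\triangle_0$, $h_k\in\OO[z]$ has degree less than $k$, and $h_k\to h$ in the Tate algebra $\OO\langle z\rangle$.
\end{pr}

\begin{proof}
Since $\OO$ is compact and $\triangle_0$ is countable, we can arrange that $\varphi_k(D)(z^j)$ converges for all $D$ and $j$. The limits define functionals $\varphi(D):\OO\langle z\rangle\to\OO$, and (\ref{conv}) holds because all the functionals have norm at most $1$. For $\gamma\in\Sigma$ and $h\in\OO[z]$,
$$\gamma\cdot_{k-1}h=(a+cz)^k\,(\gamma\cdot_{-1}h)\longrightarrow\gamma\cdot_{-1}h\quad\text{in }\OO\langle z\rangle.$$
Hence $(\varphi_k|\gamma)(D)(h)\to(\varphi|\gamma)(D)(h)$, where $\gamma$ acts on $\varphi$ with $w=-1$. So $\varphi$ is fixed by $\Gamma_0$, has sign $-1$, and has the eigenvalues of $f_\alpha$. For $h\in\OO\langle z\rangle$ and every $n$, formula (\ref{Up}) now gives
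$$\varphi[x](h)\equiv\alpha^{-n}\sum_{a=0}^{p^n-1}h(a)\,\varphi\Bigl[\frac{x+a}{p^n}\Bigr](1)\pmod{p^n}.$$
Thus $|\varphi[x](h)|\le\sup_{\Z_p}|h|$. Polynomials are dense in the continuous functions on $\Z_p$, so each $\varphi[x]$ extends uniquely to a measure. The invariance and eigenvalue relations persist by continuity.
\end{proof}

From now on $k$ runs through this subsequence. Let $X=\{x\in\Q:|x|_p>1\}$, and for $x\in X$ put
$$I(x)=\int_{\Z_p}\frac{d\varphi[x](z)}{z+x}.$$

\begin{lm}\label{nonzero}
The function $I$ is not identically zero. In particular, $\varphi$ may be used in Definition \ref{Lp}.
\end{lm}

\begin{proof}
Put $J(y)=\varphi[y](1)$ for $y\in\mathbb P^1(\Q)$. We first check that $J\ne0$. By (\ref{Up}), each $\varphi_k[x](z^j)$ is congruent modulo $p$ to an $\OO$-linear combination of numbers $\varphi_k[y](1)$. So the map $D\mapsto\varphi_k(D)(1)$ takes a unit value. Modulo $p$ this map is $\Gamma(Np)$-invariant, so it takes a unit value on some member of a fixed finite set of $\Gamma(Np)$-generators of $\triangle_0$. The same then holds in the limit.

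Since $\rho$ is irreducible with finite image, there is a commutator $s\in G_\Q$ with $\Tr\rho(s)\neq2$. Choose $n\ge1$ with $(\Tr\rho(s)-2)J\not\equiv0\bmod p^n$, and put $N'=Np^n$. By Chebotarev's theorem there is a prime $\ell\equiv1\bmod N'$ with $a_\ell(f)=\Tr\rho(s)$.

Suppose that $I=0$. If $|x|_p\ge p^n$, then $x/(z+x)\equiv1\bmod p^n$, so $J(x)\equiv xI(x)=0\bmod p^n$. Also $J(\infty)=0$. Therefore every integer matrix $\gamma\equiv1\bmod N'$ satisfies
$$(\varphi|\gamma)[y](1)\equiv J(\gamma y)-J(\gamma\infty)\equiv J(\gamma y)\pmod{p^n}.$$
In particular $J\bmod p^n$ is constant on $\Gamma(N')$-orbits. Now $T_\ell$ is the sum of $\smat\ell001$ and the matrices $\smat1{jN'}0\ell$ for $0\le j<\ell$. Each of these is $1$ modulo $N'$, and sends a primitive integer vector to a primitive vector or to $\ell$ times one. Primitive vectors that are congruent modulo $N'$ give $\Gamma(N')$-equivalent cusps, so each matrix preserves every orbit. Hence $a_\ell(f)J\equiv(\ell+1)J\equiv2J\bmod p^n$, contrary to the choice of $n$.
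\end{proof}

\subsection{Comparison with elliptic units}

Let $\gc$ run through integral ideals prime to $p\gf$ that represent the class group of $F$. For $x\in X$ with denominator $d$, put $L_\gc=d\gf\gc^{-1}$ and
\begin{equation}\label{S}
S(x)=-\frac1{12w_F}\sum_\gc\ \sum_{b\in\gc^{-1}/L_\gc}\phi_\gc(b)\log_p\theta(b,L_\gc),
\qquad \phi_\gc(b)=\chi_0(b\gc)\cos\bigl(2\pi x\Nm(b\gc)\bigr).
\end{equation}
The function $\phi_\gc$ on $\gc^{-1}$ is periodic modulo $L_\gc$, and terms with $\phi_\gc(b)=0$ are omitted.

\begin{pr}\label{compare}
There is $C\in\C_p$ such that $S(x)=C\,I(x)$ for all $x\in X$.
\end{pr}

\begin{proof}
Let $|x|_p=p^n$, and put
$$I_k(x)=\varphi_k[x]\bigl(p^{nk}(z+x)^{k-1}\bigr),\qquad
S_k(x)=\frac{(k-1)!\,p^{nk}}{\Omega^k}\sum_\ga\frac{\chi_0(\ga)\cos(2\pi x\Nm\ga)}{\lambda_k(\ga)}.$$
By (\ref{mellin}) we have $S_k(x)=C_kI_k(x)$, with $C_k\in\C$ independent of $x$. Since $(p^nx+p^nz)^k\to1$ in $\OO\langle z\rangle$, (\ref{conv}) gives $I_k(x)\to I(x)$.

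We claim that $S_k(x)$ is algebraic and tends to $S(x)$. Writing $\ga=b\gc$ gives
$$S_k(x)=\frac1{w_F}\sum_\gc\lambda_k(\gc)^{-1}\sum_{b\in\gc^{-1}/L_\gc}\phi_\gc(b)\,E_k(p^{-n}b,p^{-n}L_\gc).$$
Here $p^{-n}L_\gc$ is prime to $p$, and $\lambda_k(\gc)\to1$. We split the inner sum into cosets of $\p^{-1}L_\gc/L_\gc$. The factor $\chi_0(b\gc)$ is constant on each coset, so we need only consider those on which $b$ is prime to $\pb$. As $\pb$ divides $L_\gc$, no power of $\p$ kills such a $b$ modulo $L_\gc$. For $l\in\p^{-1}L_\gc$, the integer $\Nm(l\gc)$ is divisible by $d^2/p$, hence by $d$, and so
$$x\Nm((b+l)\gc)\equiv x\Nm(b\gc)+x\Nm(\gc)\Tr(\overline bl)\pmod\Z.$$
If $l\notin L_\gc$, then $\ord_\p(\overline bl)=n-1$ and $\ord_\p(b\overline l)\ge n$, so the last term is not an integer. Thus, on the coset, $e^{\pm2\pi ix\Nm((b+l)\gc)}$ is a constant times a nontrivial character of $l$, and the values of $\phi_\gc$ sum to zero. The inner sum is therefore a fixed linear combination of the differences in Proposition \ref{eis}. That proposition and the homogeneity of $\theta$ prove the claim.

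By Lemma \ref{nonzero} there is $x_0\in X$ with $I(x_0)\ne0$. For large $k$ the number $C_k=S_k(x_0)/I_k(x_0)$ is algebraic, and it tends to $C=S(x_0)/I(x_0)$. Now pass to the limit in $S_k(x)=C_kI_k(x)$.
\end{proof}

\subsection{The value at $s=0$}

\begin{thm}\label{main}
The constant $C$ is nonzero, and every even character $\eta$ of conductor $p^c$, $c\ge0$, satisfies
$$C\,\Lambda(\eta,0)=\alpha^{-c}\,\mathcal E(\eta)\log_pu_{\chi\eta}.$$
In particular $\Lambda(\eta,0)\ne0$ for $\eta\ne1$, and (\ref{intro}) holds.
\end{thm}

\begin{proof}
Let $n=\max(c,1)$. Apply (\ref{Up}) with $x=0$ to the function $\eta^{-1}(z)z^{-1}$, extended by zero to $\Z_p$. Together with Proposition \ref{compare}, this gives
$$C\,\Lambda(\eta,0)=(\alpha p)^{-n}\sum_{a\in(\Z/p^n\Z)^\times}\eta^{-1}(a)\,S(a/p^n).$$
Insert (\ref{S}) and write $\ga=b\gc$, so that $\theta(b,L_\gc)=\theta(1,p^n\gf\ga^{-1})$. The pairs $(\gc,b)$ with $\ga$ prime to $p\gf$ represent each class of $\Cl(p^n\gf)$ exactly $w_F$ times.

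If $c\ge1$, then $\sum_a\eta^{-1}(a)\cos(2\pi a\Nm\ga/p^c)=\tau(\eta^{-1})\eta(\Nm\ga)$. Hence by (\ref{ell}),
$$C\,\Lambda(\eta,0)=-\frac{\tau(\eta^{-1})}{12(\alpha p)^c}\sum_{\ga\in\Cl(p^c\gf)}\chi\eta(\ga)\log_p\theta(1,p^c\gf\ga^{-1})
=\frac{\tau(\eta^{-1})}{(\alpha p)^c}\log_pu_{\chi\eta}.$$
We have $\chi\eta\ne1$ because $\chi\ne\chi^c$. The right side is nonzero by Brumer's theorem, so $C\neq0$ and $\Lambda(\eta,0)\ne0$.

If $c=0$, the sum over $a$ of the cosines is $-1$ when $\p\nmid\ga$ and $p-1$ when $\p\mid\ga$. In the second case $\ga\p^{-1}$ represents each class of $\Cl(\pb\gf)$ exactly $w_F$ times. Using (\ref{ell}) for the moduli $p\gf$ and $\pb\gf$, we find
$$C\,\Lambda(1,0)=\frac{-(1-\alpha)(1-\beta)+(p-1)\alpha(1-\beta)}{\alpha p}\log_pu_\chi=\mathcal E(1)\log_pu_\chi.$$
This is the asserted formula for $c=0$.
\end{proof}

It remains to express the result through the units used in \cite{Fe}. For $m\ge1$, the primes ramified in $M_m/F$ are those dividing $p\gf\overline\gf$. Let $L^*$ denote an $L$-function with their Euler factors removed, and let $e$ be the number of roots of unity in $M_m$. The Stark unit $u_m\in\OO_{M_m}^\times$ of $M_m/F$ (\cite{St}) satisfies
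$$(L^*)'(\xi,0)=-\frac1e\sum_{\sigma\in\Gal(M_m/F)}\xi(\sigma)\log|\sigma u_m|^2$$
for all characters $\xi$ of $\Gal(M_m/F)$. For $\eta$ of order $p^m$, let $\widetilde u_\eta$ be the component with $\delta_p=\alpha$ of $\sum_{\sigma\in\Gal(M_m/\Q)}\Tr(\rho\otimes\eta)(\sigma)\otimes\sigma u_m$. This is the element written $|\pi^*_{\rho\eta}(u_m)|_\alpha$ in the proof of \cite[Theorem 5.13]{Fe}. Finally put
$$P(\eta)=\prod_{\q\mid\overline\gf,\ \q\nmid\gf}(1-\chi\eta(\q)).$$

\begin{cor}\label{final}
Conjecture \ref{conj} holds, with $u_\eta^*=\alpha^{-m-1}u_{\chi\eta}$ and $u_\psi^*=\alpha^{-n-1}u_{\chi\psi}$. Moreover $\widetilde u_\eta=-eP(\eta)u_{\chi\eta}$, and $e$ is independent of $m$. Hence, whenever $\widetilde u_\eta$ and $\widetilde u_\psi$ are nonzero,
\begin{equation}\label{explicit}
L_p(\chi,\alpha,\eta\omega,\psi\omega,0)=\alpha^{n-m}\frac{P(\psi)}{P(\eta)}\cdot\frac{\mathcal E(\eta)\log_p\widetilde u_\eta}{\mathcal E(\psi)\log_p\widetilde u_\psi}.
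\end{equation}
\end{cor}

\begin{proof}
The group $\Gal(M_m/F)$ acts on $u_{\chi\eta}$ through $(\chi\eta)^{-1}$. By Frobenius reciprocity, $u_{\chi\eta}$ is $\Ind(\chi\eta)^{-1}$-isotypic. The element $\delta_p$ lies in that group and acts by $\chi(\p)=\alpha$. Thus $u_{\chi\eta}\in\mathcal U_\eta$, and the conjecture follows from Theorem \ref{main}.

The trace of $\rho\otimes\eta$ equals $\chi\eta+\chi^c\eta$ on $\Gal(M_m/F)$ and vanishes elsewhere. The two resulting sums have $\delta_p$-eigenvalues $\alpha$ and $\beta$, so $\widetilde u_\eta=\sum_{\sigma\in\Gal(M_m/F)}\chi\eta(\sigma)\otimes\sigma u_m$. This is a multiple of $u_{\chi\eta}$, and taking complex logarithms shows that the multiplier is $-eP(\eta)$. The ramification index of $p$ in $M_m$ is $p^m$, so $\mu_p\not\subset M_m$. All roots of unity in $M_m$ are therefore unramified at $p$ and lie in $M$. So $e$ does not depend on $m$, and (\ref{explicit}) follows from (\ref{intro}).
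\end{proof}

\begin{rem}\label{factor}
Theorem 5.13 of \cite{Fe} is (\ref{explicit}) without the factor $\alpha^{n-m}P(\psi)/P(\eta)$. That factor is $1$ if, for instance, $m=n$ and $\gf=\overline\gf$. The power of $\alpha$ is present in Katz's formula as quoted in \cite[Theorem 5.5]{Fe}, and is lost when the quotient is formed. The products $P$ account for the difference between the conductors of $\chi$ and of $M/F$.

Since the $L$-value is nonzero, the factor cannot be dropped in general. For example, take $F=\Q(\sqrt{-23})$, $\chi$ a cubic character of the class group, $p=13$ and $n=m+1$. Then $P=1$ and the factor is $\alpha$, a primitive cube root of unity.
\end{rem}

\end{document}
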